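\documentclass[letterpaper, 11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\noi}{\noindent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CR}{C_{\R}}
\newcommand{\CT}{C_{\T}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\g}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ft}{\widehat}
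\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Sharp threshold for log-correlated Gibbs measures]
{Sharp threshold and phase coexistence for weakly interacting
log-correlated focusing Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider frequency-truncated log-correlated Gibbs measures on the
$d$-dimensional torus with a focusing quartic interaction and a renormalized
$L^2$-cutoff. Greco, Oh, Tao, and Tolomeo located the phase transition of this
model up to unspecified multiplicative constants. We determine the sharp threshold,
in every dimension and for all cutoff sizes, in terms of two Gagliardo-Nirenberg
constants. For cutoffs that do not grow too fast, we also resolve the critical
regime. We expand the critical coupling constant beyond its leading order, finding a
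triple-logarithmic correction, identify the critical window, and classify all weak
limits. Inside the window, the limit is a non-trivial mixture of the (conditioned)
Gaussian measure and the Dirac mass at zero, with logistic weights.
\end{abstract}

\maketitle

\section{Log-correlated Gibbs measures}\label{SEC:1}

This paper concerns the phase transition of the focusing Gibbs measure on
$\T^d=(\R/2\pi\Z)^d$ with formal density $\exp(\ld\int_{\T^d}u^4dx)$, $\ld>0$, with
respect to the log-correlated Gaussian measure $\mu$. The latter is the law of
\[
u=\sum_{n\in\Z^d}\frac{g_n}{\jb n^{d/2}}e^{in\cdot x},
\qquad \jb n=(1+|n|^2)^{\frac12},
\]
where the $g_n$ are standard complex Gaussian variables, independent apart from the
relation $g_{-n}=\overline{g_n}$ (and $g_0$ is a standard real Gaussian variable).

We begin with notation. Functions of $x$ are real-valued. Both $\T^d$ and $\R^d$
carry the measure $(2\pi)^{-d}dx$, which we write as $dx$, and $\|\cdot\|_p$ is the
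$L^p$-norm. On $\R^d$ we write $f(x)=\int\ft f(\xi)e^{i\xi\cdot x}d\xi$ with the
usual Lebesgue measure $d\xi$, so that $\|f\|_2^2=\int|\ft f|^2d\xi$. The squared
$H^{d/2}$- and $\dot H^{d/2}$-norms have the weights $\jb{\,\cdot\,}^d$ and
$|\cdot|^d$. The volume of the unit ball $\{|\xi|\le1\}$ is $v_d$.

Let $u_N$ be the projection of $u$ onto the frequencies $\{|n|\le N\}$, and let
\[
\s_N=\sum_{|n|\le N}\jb n^{-d}=dv_d\log N+O(1).
\]
The Wick-ordered mass and potential energy are
\begin{align}\label{Wick}
\begin{split}
W_N(u)&=\int_{\T^d}:\!u_N^2\!:dx=\|u_N\|_2^2-\s_N,\\
R_N(u)&=\int_{\T^d}:\!u_N^4\!:dx=\|u_N\|_4^4-6\s_N\|u_N\|_2^2+3\s_N^2 .
\end{split}
\end{align}
Throughout, $\{K_N\}$ is a non-decreasing sequence of positive numbers with limit
$K\in(0,\infty]$, and $\{\ld_N\}$ is a bounded sequence of positive numbers.
With $A_N=\{|W_N|\le K_N\}$, the truncated Gibbs measure is
\begin{align}\label{Gibbs}
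d\rho_N=Z_N^{-1}\ind_{A_N}e^{\ld_NR_N}d\mu,
\qquad Z_N=Z_N(\ld_N),\qquad Z_N(\ld)=\E_\mu\big[\ind_{A_N}e^{\ld R_N}\big].
\end{align}
Let $W$ be the $L^2(\mu)$-limit of $W_N$, let $A=\{|W|\le K\}$, and let
$\mu_K=\mu(\,\cdot\,|A)$. Thus $\mu_\infty=\mu$. The largest value of
$\|u_N\|_2^2$ allowed by the cutoff is
\[
m_N=K_N+\s_N .
\]

For a fixed coupling constant, $Z_N$ is unbounded \cite{BS,OST}. Brydges and Slade
\cite[p.\,489]{BS} asked whether a critical point appears when $\ld_N\to0$.
Greco, Oh, Tao, and Tolomeo \cite[Theorem 1.1]{GOTT} found a small constant $\ld_*$
and a large constant $\ld^*$ such that $\rho_N\to\mu_K$ in total variation if
$\ld_N(K_N+\log N)\le\ld_*$, whereas $Z_N$ is unbounded if
$\ld_N(K_N+\log N)\ge\ld^*$. Our first result closes the gap between these regimes.
It involves the optimal constants
\[
\CR=\sup_{f\in H^{d/2}(\R^d)\setminus\{0\}}
\frac{\|f\|_4^4}{\|f\|_{\dot H^{d/2}}^2\|f\|_2^2},
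\qquad
\CT=\sup_{u\in H^{d/2}(\T^d)\setminus\{0\}}
\frac{\|u\|_4^4}{\|u\|_{H^{d/2}}^2\|u\|_2^2}.
\]
We show in Lemma \ref{LEM:const} that $\CT\ge\CR$, with equality for $d=1,2$ and
strict inequality for $d\ge16$.

\begin{theorem}\label{THM:1}
Let $d\ge1$ and $\Lambda_N=\max\big(\CT K_N,\ \CR(K_N+\s_N)\big)$.

\smallskip\noi
\textup{(i) (weak coupling).} If $\limsup_{N\to\infty}2\ld_N\Lambda_N<1$, then
$\ind_{A_N}e^{\ld_NR_N}\to\ind_A$ in $L^1(\mu)$. Hence $\rho_N\to\mu_K$ in total
variation.

\smallskip\noi
\textup{(ii) (strong coupling).} If $\liminf_{N\to\infty}2\ld_N\Lambda_N>1$, then
$Z_N\to\infty$, and no subsequence of $\{\rho_N\}$ converges in total variation.
\end{theorem}

The first term in $\Lambda_N$ comes from large fields at bounded frequencies, and
the second from solitons at frequencies close to $N$. Our second result describes
the transition itself when the second term dominates, namely when
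\begin{align}\label{H}
\limsup_{N\to\infty}\frac{\CT K_N}{\CR(K_N+\s_N)}<1 .
\end{align}
This condition holds in every dimension if $K_N=o(\log N)$, and in particular for
a fixed cutoff. It implies $K_N=O(\log N)$, and for $d=1,2$ it is equivalent to
this bound.

One more constant is needed. Let $\CC$ be the class of $f\in H^{d/2}(\R^d)$ such
that $\ft f$ is non-negative, radial, and non-increasing in $|\xi|$. Let $\QQ$ be
the set of those minimizers of
\[
E(f)=\int_{\R^d}(1+|\xi|^d)|\ft f(\xi)|^2d\xi
\quad\text{subject to}\quad \|f\|_4=1
\]
which belong to $\CC$. These ground states are optimizers for $\CR$. We set
\begin{align}\label{a}
a=\sup_{Q\in\QQ}a(Q),\qquad
a(Q)=\liminf_{|\xi|\to\infty}\frac{-\log\ft Q(\xi)}{|\xi|}.
\end{align}
Proposition \ref{PROP:def} shows that $0<a<\infty$. Finally, put
\begin{align}\label{scales}
r_N=\frac{\log\log N}{2a},\qquad \om_N=\Big(\frac N{r_N}\Big)^d,
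\qquad T_N=\CR m_N^2\om_N .
\end{align}

\begin{theorem}\label{THM:2}
Let $d\ge1$ and assume \eqref{H}.

\smallskip\noi
\textup{(i) (critical point).} For all large $N$, there is a unique $\ld_N^c>0$ with
$Z_N(\ld_N^c)=2Z_N(0)$, and
\begin{align}\label{crit}
\frac1{2\CR\ld_N^c}
=K_N+\s_N-dv_d\log\Big(\frac{\log\log N}{2a}\Big)-v_d+o(1).
\end{align}

\smallskip\noi
\textup{(ii) (critical window).} Suppose that
$T_N(\ld_N-\ld_N^c)\to\tau\in[-\infty,\infty]$. Then $Z_N\to(1+e^\tau)\mu(A)$ and,
for every $\g>0$,
\begin{align}\label{mix}
\rho_N\longrightarrow\frac1{1+e^\tau}\,\mu_K+\frac{e^\tau}{1+e^\tau}\,\dl_0
\end{align}
weakly as probability measures on $H^{-\g}(\T^d)$. Here $\dl_0$ is the Dirac mass
at $u=0$, and the limit is $\dl_0$ when $\tau=\infty$.

\smallskip\noi
\textup{(iii) (convergence criterion).} The sequence $\{\rho_N\}$ converges in total
variation if and only if $T_N(\ld_N-\ld_N^c)\to-\infty$.
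\end{theorem}

Every sequence $\{\ld_N\}$ satisfies the hypothesis of (ii) along a subsequence,
so \eqref{mix} lists all possible weak limits under \eqref{H}. The transition is of
first order, in the sense that two phases coexist inside the window. By
\eqref{crit}, the case $2\ld_N\Lambda_N=1$ left open in Theorem \ref{THM:1} lies
on the Gaussian side whenever \eqref{H} holds. When \eqref{H} fails, we determine
the threshold only to leading order.

The link between focusing Gibbs measures and sharp Gagliardo-Nirenberg inequalities
goes back to Lebowitz, Rose, and Speer \cite{LRS}. For the one-dimensional sextic
model, Oh, Sosoe, and Tolomeo \cite{OST2} proved normalizability up to and including
the mass of the ground state. Sharp divergence rates at fixed coupling were obtained
in \cite{OST} for the present model, and in \cite{GLLOW} for smoother Gaussian
fields; the latter work also features a band-limited variational problem.
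Greco and Wang \cite{GW} extended the result of \cite{GOTT} to the harmonic
potential, again with two unspecified constants. On the lattice, transitions between
a dispersed phase and a soliton phase were studied in \cite{CK,DKK}, and the picture
of a soliton sharing its mass with a massive Gaussian background is familiar from
\cite{Chat,DKK}. Collapse to $\dl_0$ occurs in one-dimensional infinite volume
limits \cite{Rider,TW}.

The proofs in \cite{GOTT} use the Bou\'e-Dupuis formula. We instead tilt $\mu$ by
a chemical potential $\om$, chosen separately for each level of $R_N$, and apply
Gaussian concentration to the $L^4$-norm. A Cameron-Martin shift of the same tilted
measure gives a matching lower bound. Both bounds involve a single function
$F_N(\om)$, see \eqref{F}, and both have errors $o(\om)$. The triple logarithm in
\eqref{crit} results from a competition. A soliton at frequency $N/r$ leaves a mass
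of about $dv_d\log r$ in the higher frequencies, while the truncation raises its
critical mass by about $\ld_N^{-1}e^{-2ar}$.

\begin{remark}\rm
(i) Let $d=2$, the case of Brydges and Slade. Let $U$ be the positive radial
$H^1$-solution of $-\Dl U+U=U^3$, and let $\mathcal M\approx11.70$ be the integral
of $U^2$ with respect to the usual Lebesgue measure. By \cite{Wein,Kwong},
$\CR=8\pi^2/\mathcal M$ and $\QQ$ consists of one multiple of $U$. For every choice
of $K_N$, the threshold in Theorem \ref{THM:1} is thus asymptotic to
\[
\frac{\mathcal M}{16\pi^2(K_N+2\pi\log N)} .
\]

\noi
(ii) Applying Theorem \ref{THM:1} to $p\ld_N$, we see that the threshold for
boundedness and convergence of $\ind_{A_N}e^{\ld_NR_N}$ in $L^p(\mu)$ is
$(2p\Lambda_N)^{-1}$. In particular, the constant $\ld_*$ in the $L^p$-bound of
\cite[Theorem 1.1\,(i)]{GOTT} must be allowed to depend on $p$.
\end{remark}

\section{Preliminary lemmas}

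We write $X\les Y$ for $X\le CY$, and $X\sim Y$ for $X\les Y\les X$. Constants may
depend on $d$ and on the sequences $\{K_N\}$ and $\{\ld_N\}$, but not on $N$.
A radial function is identified with its profile on $[0,\infty)$.

\subsection{Deterministic estimates}

For $0<r\le\infty$, let
\[
s(r)=\inf\big\{E(f):\ \|f\|_4=1,\ \supp\ft f\subset\{|\xi|\le r\}\big\},
\qquad s_\infty=s(\infty).
\]
The function $s$ is non-increasing, and $s(r)\to s_\infty$ by density. Scaling gives
\begin{align}\label{scal}
\|f\|_{\dot H^{d/2}}^2+M^d\|f\|_2^2\ge M^{\frac d2}s(r)\|f\|_4^2
\qquad\text{if }\supp\ft f\subset\{|\xi|\le rM\},
\end{align}
and optimizing over dilations gives $s_\infty^2=4/\CR$.

We use the Fourier rearrangement $f^\sharp\in\CC$ of $f\in H^{d/2}(\R^d)$, whose
Fourier transform is the symmetric decreasing rearrangement of $|\ft f|$. By
Lenzmann and Sok \cite[Theorem 1]{LS}, we have $E(f^\sharp)\le E(f)$ and
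$\|f^\sharp\|_4\ge\|f\|_4$. The use of compactness of $\CC$ in the next proof
also comes from \cite{LS}.

\begin{lemma}\label{LEM:min}
For $1\le r\le\infty$, the infimum $s(r)$ is attained at some $Q_r\in\CC$. For any
such minimizers, the functions $q_r=\ft Q_r$ are bounded uniformly in $r$, belong to
$L^p$ for $1<p<2$, and satisfy
\begin{align}\label{EL}
(1+|\xi|^d)q_r(\xi)=s(r)\,(q_r*q_r*q_r)(\xi),\qquad|\xi|<r .
\end{align}
Every sequence $r_k\to\infty$ has a subsequence along which $q_{r_k}\to\ft Q$
pointwise for some $Q\in\QQ$.
\end{lemma}

\begin{proof}
If $f\in\CC$ and $E(f)\les1$, then monotonicity gives
$\ft f(\xi)\les|\xi|^{-d/2}\jb\xi^{-d/2}$. This majorant lies in $L^p$ for $1<p<2$.
By Helly's selection theorem and dominated convergence, a sequence $f_k\in\CC$ with
bounded energy has a subsequence such that $\ft f_k\to\ft f$ almost everywhere and
in these spaces. Then $f_k\to f$ in $L^4$ by the Hausdorff-Young inequality, and
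$E(f)\le\liminf E(f_k)$. Since rearrangement preserves the support condition,
minimizers exist in $\CC$, and limits of $Q_{r_k}$ belong to $\QQ$. The identity
\eqref{EL} is the Euler-Lagrange equation. The triple convolution maps
$(L^{3/2})^3$ continuously into the bounded continuous functions, so \eqref{EL}
yields the uniform bound and the pointwise convergence.
\end{proof}

On the torus, for $\om\ge0$, we set
\[
\|u\|_{(\om)}^2=\|u\|_{H^{d/2}}^2+\om\|u\|_2^2,\qquad
S_N(\om)=\min\big\{\|u\|_{(\om)}^2:\ u=u_N,\ \|u\|_4=1\big\}.
\]
The function $S_N$ is continuous, strictly increasing, and unbounded, with
$S_N(0)\le1$. Moreover, $S_N(\om)/\om$ is non-increasing. The definition of $\CT$
gives
\begin{align}\label{S0}
S_N(\om)\ge2\sqrt{\om/\CT}.
\end{align}

\begin{lemma}\label{LEM:S}
There is $C=C(d)$ such that, for all $M\ge1$ and $N\in\N$,
\begin{align}
M^{-\frac d2}S_N(M^d)&\ge\Big(1-\frac CM-\frac CN\Big)\,
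s\Big(\frac{N+\sqrt N}M\Big),\label{S1}\\
M^{-\frac d2}S_N(M^d)&\le s(r)+\frac CM
\qquad\text{if }\ 1\le r\le\frac{N-2\sqrt d}M.\label{S2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{S1} we use an averaged form of the standard localization by a partition
of unity. Fix $\chi\in C_c^\infty((-\pi,\pi)^d)$ with $\|\chi\|_2=1$. Given $u=u_N$
and $y\in\T^d$, define $f_y=\chi\,u(\cdot+y)$ on $\R^d$. If $\wt\chi$ is the
periodization of $\chi$, then $u^2=\int_{\T^d}\wt\chi(\cdot-y)^2u^2dy$. Minkowski's
inequality and Parseval's identity in $y$ give, respectively,
\begin{align}\label{loc}
\|u\|_4^2\le\int_{\T^d}\|f_y\|_4^2dy,\qquad
\int_{\T^d}|\ft f_y(\xi)|^2dy=\sum_n|\ft u(n)|^2|\ft\chi(\xi-n)|^2 .
\end{align}
We have $\int|n+\xi|^d|\ft\chi(\xi)|^2d\xi\le\jb n^d+C\jb n^{d-1}$ and
$M\jb n^{d-1}\le\jb n^d+M^d$. Therefore
\begin{align}\label{loc2}
\int_{\T^d}\Big(\|f_y\|_{\dot H^{d/2}}^2+M^d\|f_y\|_2^2\Big)dy
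\le\Big(1+\frac CM\Big)\|u\|_{(M^d)}^2 .
\end{align}
Let $g_y$ be the projection of $f_y$ onto $\{|\xi|\le N+\sqrt N\}$. By \eqref{loc}
and the rapid decay of $\ft\chi$,
\[
\int_{\T^d}\|f_y-g_y\|_4^2dy\les\int_{\T^d}E(f_y-g_y)dy
\les N^{-2}\|u\|_2^2\le N^{-2}\|u\|_4^2 .
\]
Hence $\int\|g_y\|_4^2dy\ge(1-C/N)\|u\|_4^2$. Applying \eqref{scal} to $g_y$ and
using \eqref{loc2}, we obtain \eqref{S1}.

For \eqref{S2}, define $g$ on $\R^d$ and $u=u_N$ on $\T^d$ by
\[
\ft g(\xi)=q_r\big(|\xi|/M\big),\qquad \ft u(n)=q_r\big((|n|-2\sqrt d)_+/M\big).
\]
Then $\ft g(\xi)\le\ft u(n)$ whenever $|\xi-n|\le2\sqrt d$. In the formula
\[
\|g\|_4^4=\iiint\ft g(\xi_1)\ft g(\xi_2)\ft g(\xi_3)\ft g(\xi_1+\xi_2+\xi_3)
\,d\xi_1d\xi_2d\xi_3,
\]
we split each variable into unit cubes centered at lattice points, and get
$\|u\|_4^2\ge\|g\|_4^2=M^{3d/2}$. With $\eps=3\sqrt d/M$, the same splitting gives
\[
M^{-2d}\|u\|_{(M^d)}^2
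\le\int_{\R^d}\big(1+(|\xi|+\eps)^d\big)q_r\big((|\xi|-\eps)_+\big)^2d\xi .
\]
In polar coordinates, the right-hand side is at most
\[
E(Q_r)+C\eps\|q_r\|_\infty^2+C\eps\int_0^\infty(1+x)^{2d-2}q_r(x)^2dx
\le s(r)+C'\eps .\qedhere
\]
\end{proof}

Taking $r=1$ in \eqref{S2} for $M\le N/2$, and using the monotonicity of
$S_N(\om)/\om$ for larger $M$, we obtain, for large $N$,
\begin{align}\label{S3}
S_N(\om)^2\les m_N^3(1+\om)\qquad\text{for }0\le\om\le m_N^3N^d .
\end{align}

\begin{lemma}\label{LEM:const}
We have $\CT\ge\CR$. Equality holds for $d=1,2$ and fails for $d\ge16$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{S0} and \eqref{S2} on letting $M,r\to\infty$.
For $d\le2$, use \eqref{loc} with
$\chi=\ind_{[-\pi,\pi]^d}\prod_j\sqrt2\cos(x_j/2)$. The probability density
$|\ft\chi|^2$ is even and has second moment $d/4$. By Jensen's inequality,
$\int|n+\xi|^d|\ft\chi|^2d\xi\le(|n|^2+d/4)^{d/2}\le\jb n^d$. Thus, for any
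trigonometric polynomial $u$,
\[
\|u\|_4^2\le\CR^{1/2}\int_{\T^d}\|f_y\|_{\dot H^{d/2}}\|f_y\|_2\,dy
\le\CR^{1/2}\|u\|_{H^{d/2}}\|u\|_2 .
\]
Finally, the Hausdorff-Young and H\"older inequalities give
$\|f\|_4^4\le E(f)^2\int(1+|\xi|^d)^{-2}d\xi=v_dE(f)^2$. So $\CR\le4v_d<1$ for
$d\ge16$, while $u\equiv1$ shows that $\CT\ge1$.
\end{proof}

\subsection{Tools from stochastic analysis}

The following facts are standard.

\begin{lemma}\label{LEM:Wick}
\textup{(i)} For $1\le k\le4$ and $\psi\in L^\infty(\T^d)$, the variables
$\int:\!u_N^k\!:\psi\,dx$ are bounded in $L^2(\mu)$. Moreover, for $1\le L\le N$,
\begin{align}\label{Nel}
\mu\big(|R_N-R_L|>1\big)+\mu\big(|W_N-W_L|>1\big)\le Ce^{-cL^{1/16}}.
\end{align}

\noi
\textup{(ii)} We have $\mu(A)>0$, and $\ind_{A_N}\to\ind_A$ in probability.
\end{lemma}

\begin{proof}
Let $G_N=\sum_{|n|\le N}\jb n^{-d}e^{in\cdot x}$. By the Hausdorff-Young inequality,
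$\|G_N\|_4\les1$ and $\|G_N-G_L\|_4\les L^{-d/4}$. The identity
$\E[:\!u_N^k(x)\!:\ :\!u_L^k(y)\!:]=k!\,G_L(x-y)^k$, see \cite[Lemma 1.1.1]{Nua},
gives the first claim. It also shows that $R_N-R_L$ and $W_N-W_L$ have
$L^2(\mu)$-norms $O(L^{-1/8})$. A Gaussian polynomial $X$ of degree at most four
satisfies $\|X\|_{L^p(\mu)}\le(p-1)^2\|X\|_{L^2(\mu)}$ for $p\ge2$, see
\cite[Theorem I.22]{Simon}. Markov's inequality with $p=cL^{1/16}$ gives \eqref{Nel}.

The variable $W_L$ has a density, positive on $(-\s_L,\infty)$. It is independent of
$W-W_L$, which tends to $0$ in probability. Hence $W$ has no atoms and $\mu(A)>0$,
and (ii) follows.
\end{proof}

\subsection{Tilting by a chemical potential}

Let $I=-I\subset\{|n|\le N\}$, and let $u_I$ be the projection of $u$ onto the
frequencies in $I$. On the range of this projection, let $\mu_{I,\om}$ be the
standard Gaussian measure for the Hilbert norm $\|\cdot\|_{(\om)}$. The law of $u_I$
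under $\mu$ is $\mu_{I,0}$, and
\begin{align}\label{tilt}
d\mu_{I,0}=\exp\Big(\frac\om2\|u\|_2^2-\frac12D_I(\om)\Big)d\mu_{I,\om},
\qquad D_I(\om)=\sum_{n\in I}\log\Big(1+\frac\om{\jb n^d}\Big).
\end{align}
For $I=\{|n|\le N\}$ we write $\mu_{N,\om}$ and $D_N$. Under $\mu_{I,\om}$, each
$u(x)$ is a centered Gaussian variable of variance at most $\s_N$, so
\begin{align}\label{mean}
\E_{\mu_{I,\om}}\|u\|_4\le(3\s_N^2)^{\frac14}\le2\sqrt{\s_N}.
\end{align}

\begin{lemma}\label{LEM:tail}
For all $m,t,\om\ge0$,
\[
\mu\Big(\|u_I\|_2^2\le m,\ \|u_I\|_4\ge t+2\sqrt{\s_N}\Big)
\le\exp\Big(\frac{\om m}2-\frac{D_I(\om)}2-\frac{S_N(\om)t^2}2\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{tilt}, the left-hand side is at most
$e^{(\om m-D_I(\om))/2}\mu_{I,\om}(\|u\|_4\ge t+2\sqrt{\s_N})$.
The Gaussian concentration inequality \cite[Theorem 5.6]{BLM} states that an
$\ell$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with
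probability at most $e^{-t^2/(2\ell^2)}$. We apply it to $\|\cdot\|_4$, with
$\ell=S_N(\om)^{-1/2}$, and use \eqref{mean}.
\end{proof}

\section{Weak coupling regime: normalizability}\label{SEC:3}

Here we prove Theorem \ref{THM:1}\,(i). The main step is a pair of tail bounds,
one for each term in $\Lambda_N$. In the first, the frequency cutoff is adapted to
the level, as in Nelson's argument \cite{Nelson}.

\begin{lemma}\label{LEM:lev}
Let $0<\eps<1$. There is $y_0$ such that, for all $N$ and all $y\ge y_0$,
\begin{align}\label{lev1}
\mu\big(A_N\cap\{R_N>y\}\big)
\le\exp\Big(-\frac{(1-\eps)y}{2\CT(K_N+C\log y)}\Big)+Ce^{-cy^2}.
\end{align}
Moreover, for all large $N$ and all $y\ge m_N^3$,
\begin{align}\label{lev2}
\mu\big(A_N\cap\{R_N>y\}\big)\le\exp\Big(-\frac{(1-\eps)y}{2\CR m_N}\Big).
\end{align}
\end{lemma}

\begin{proof}
Let $L=\min(N,\lceil y^{32}\rceil)$, so that $\s_L\les\log y$. Outside an event of
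probability at most $Ce^{-cy^2}$, we have $|R_N-R_L|\le1$ and $|W_N-W_L|\le1$.
This is trivial if $L=N$, and follows from \eqref{Nel} otherwise. On the rest of
$A_N\cap\{R_N>y\}$, \eqref{Wick} gives
\[
\|u_L\|_2^2\le m:=K_N+1+\s_L,\qquad\|u_L\|_4^4\ge y-1-3\s_L^2 .
\]
For large $y$ it follows that $\|u_L\|_4\ge t+2\sqrt{\s_L}$, where $t^4=(1-\eps)y$.
Apply Lemma \ref{LEM:tail} with $L$ in place of $N$ and with $\om=t^4/(\CT m^2)$.
By \eqref{S0} and $D_L\ge0$, the exponent is at most $-t^4/(2\CT m)$.
This proves \eqref{lev1}.

Now let $y\ge m_N^3$. On $A_N\cap\{R_N>y\}$ we have $\|u_N\|_2^2\le m_N$ and
$\|u_N\|_4\ge t+2\sqrt{\s_N}$, where $t=y^{1/4}-4\sqrt{\s_N}=(1-o(1))y^{1/4}$.
Take $\om=t^4/(\CR m_N^2)\ges m_N$. By \eqref{S1},
$S_N(\om)\ge(2-o(1))\sqrt{\om/\CR}$ as $N\to\infty$, uniformly in $y$.
Lemma \ref{LEM:tail} now gives \eqref{lev2}.
\end{proof}

The next statement will also be used in the critical regime.

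\begin{proposition}\label{PROP:low}
Suppose that $\ld_Nm_N\les1$ and $\limsup2\CT\ld_NK_N<1$. Then, for each fixed
$p\ge1$,
\[
X_N:=\ind_{A_N\cap\{R_N\le m_N^p\}}e^{\ld_NR_N}\longrightarrow\ind_A
\quad\text{in }L^1(\mu).
\]
\end{proposition}

\begin{proof}
Since $\ld_N\log m_N\to0$, the bound \eqref{lev1} provides $\eta>0$ such that,
for large $N$,
\begin{align}\label{UI}
\mu\big(A_N\cap\{R_N>y\}\big)\le Ce^{-(1+\eta)\ld_Ny}
\end{align}
for $y_0\le y\le m_N^p$. Thus $\mu(X_N>z)\le Cz^{-1-\eta}$ for $z\ge2$ and large
$N$, so $\{X_N\}$ is uniformly integrable. Since $\ld_N\to0$, Lemma \ref{LEM:Wick}
shows that $X_N\to\ind_A$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}\,(i)]
The preceding proof gives \eqref{UI} for $y_0\le y\le m_N^3$. As
$\limsup2\CR\ld_Nm_N<1$, the bound \eqref{lev2} extends \eqref{UI} to all
$y\ge y_0$, possibly with a smaller $\eta$. Hence $\ind_{A_N}e^{\ld_NR_N}$ is
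uniformly integrable. It converges to $\ind_A$ in probability, and therefore in
$L^1(\mu)$.
\end{proof}

\section{Strong coupling regime: non-normalizability}\label{SEC:4}

We first bound $Z_N$ from below, with enough precision for the critical regime,
and then deduce Theorem \ref{THM:1}\,(ii). Define
\begin{align}\label{F}
F_N(\om)=\frac{\om m_N}2-\frac{D_N(\om)}2-\frac{S_N(\om)^2}{16\ld_N},
\qquad J_N=\big[m_N^{40d},\,m_N^3N^d\big].
\end{align}

\begin{proposition}\label{PROP:lower}
Suppose that $K_N\les\log N$ and $\ld_Nm_N\ges1$. Then, for all large $N$ and all
$\om\in J_N$,
\[
\log Z_N\ge F_N(\om)-\om^{9/10}.
\]
\end{proposition}

\begin{proof}
Write $m=m_N$, $\ld=\ld_N$, and $S=S_N(\om)$. Let $w$ have law $\mu_{N,\om}$, and
let $\dl=C_1\sqrt{m/\om}$ with a large constant $C_1$. For large $N$ we have
$\dl\le K_N$. As $\E\|w\|_2^2\le\s_N$, we can take a multiple $\phi$ of a minimizer
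for $S_N(\om)$ such that
\[
\|\phi\|_2^2=m-\dl-\E\|w\|_2^2 .
\]
Put $t=\|\phi\|_4$, so that $\|\phi\|_{(\om)}^2=St^2$. By \eqref{tilt} and a
translation,
\begin{align}\label{shift}
Z_N=\E\Big[\ind_{A_N}(\phi+w)\exp\Big(\frac\om2\|\phi+w\|_2^2-\frac{D_N(\om)}2
+\ld R_N(\phi+w)-\frac{St^2}2-\jb{\phi,w}_{(\om)}\Big)\Big].
\end{align}
The variable $\|\phi+w\|_2^2$ has mean $m-\dl$. Its variance is at most
$4m/\om+2\sum_n(\jb n^d+\om)^{-2}\les m/\om$. By Chebyshev's inequality,
\eqref{mean}, and symmetry, the conditions
\[
m-2\dl\le\|\phi+w\|_2^2\le m,\qquad\|w\|_4\le b:=20\sqrt{\s_N},\qquad
\jb{\phi,w}_{(\om)}\le0
\]
fail with probability at most $\frac1{10}$, $\frac1{10}$, and $\frac12$,
respectively. When all three hold, $\phi+w\in A_N$ and
$R_N(\phi+w)\ge z^4-6m^2$, where $z=(t-b)_+$. Thus \eqref{shift} gives
\[
\log Z_N\ge\frac{\om m}2-\frac{D_N(\om)}2+\ld z^4-\frac{St^2}2-\om\dl-6\ld m^2-2 .
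\]
For $0<\eta\le1$ we have $t^2\le(1+\eta)z^2+2b^2/\eta$. Minimizing over $z$, we find
\[
\ld z^4-\frac{St^2}2\ge-(1+\eta)^2\frac{S^2}{16\ld}-\frac{Sb^2}\eta .
\]
Choose $\eta=\om^{-1/4}$. From \eqref{S3} and $m^{-1}\les\ld\les1$, we conclude that
$\log Z_N\ge F_N(\om)-Cm^4\om^{3/4}$. This suffices, because $m^4\le\om^{1/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}\,(ii)]
It is enough to show that $Z_N\to\infty$. Indeed, $\ld_NR_N$ is bounded in
$L^2(\mu)$, so the probability densities $d\rho_N/d\mu$ then tend to $0$ in
probability and have no subsequence converging in $L^1(\mu)$. By passing to
subsequences, we may assume that one of the following cases holds.

\medskip\noi
$\bullet$ {\bf Case 1:} \eqref{H} holds.

Then $K_N\les\log N$ and $\liminf2\CR\ld_Nm_N>1$. Fix a large $r$, and let
$\om=r^{-d}(N-2\sqrt d)^d\in J_N$. We have $D_N(\om)\le D_N(N^d)\les N^d$.
By \eqref{S2} and $s_\infty^2=4/\CR$,
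\[
\frac{2F_N(\om)}\om\ge m_N-C(r)-\frac{s(r)^2+o(1)}{s_\infty^2}\cdot\frac1{2\CR\ld_N}
\ges m_N ,
\]
provided that $s(r)$ is close enough to $s_\infty$. Proposition \ref{PROP:lower}
yields
\begin{align}\label{div}
\log Z_N\ges N^d\log N .
\end{align}

\medskip\noi
$\bullet$ {\bf Case 2:} $\CT K_N\ge(1-o(1))\CR m_N$.

Then $K_N\to\infty$ and $\liminf2\CT\ld_NK_N>1$. Hence there are $\eps\in(0,1)$ and
a trigonometric polynomial $\psi$ with $\|\psi\|_2=1$ such that, with
$\al=\sqrt{(1-\eps)K_N}$,
\[
2\ld_N\al^2\|\psi\|_4^4\ge(1+\eps)\|\psi\|_{H^{d/2}}^2
\]
for large $N$. We expand
$:\!(u_N+\al\psi)^k\!:\ =\sum_j\binom kj:\!u_N^j\!:(\al\psi)^{k-j}$ and use
Lemma \ref{LEM:Wick}\,(i). With $\mu$-probability at least $\frac12$, we have
\[
|W_N(u+\al\psi)-\al^2|\le C\al,\quad
R_N(u+\al\psi)\ge\al^4\|\psi\|_4^4-C\al^3,\quad
|\jb{u,\al\psi}_{H^{d/2}}|\le C\al .
\]
The first bound implies $u+\al\psi\in A_N$ for large $N$. By the Cameron-Martin
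formula,
\[
\log Z_N\ge\ld_N\big(\al^4\|\psi\|_4^4-C\al^3\big)
-\frac{\al^2}2\|\psi\|_{H^{d/2}}^2-C\al-1
\ge\Big(\frac\eps2-o(1)\Big)\al^2\|\psi\|_{H^{d/2}}^2,
\]
which tends to infinity.
\end{proof}

\section{Critical regime: phase coexistence}\label{SEC:5}

This section contains the proof of Theorem \ref{THM:2}. We first complement
Proposition \ref{PROP:lower} by an upper bound. We then find the rate at which
$s(r)\to s_\infty$ and use it to analyze $F_N$. We write $\nu_N=Z_N\rho_N$ for the
unnormalized measure.

\subsection{A matching upper bound}

Fix $\g>0$, and set
\[
L=\lceil m_N^{1/\g}\rceil,\qquad\Sigma_y=A_N\cap\{y<R_N\le y+1\}.
\]

\begin{proposition}\label{PROP:upper}
Suppose that $K_N\les\log N$ and $\ld_Nm_N\ges1$. There is $p=p(d,\g)$ such that the
following holds for all large $N$. If $y\ge m_N^p$ and $\Sigma_y\ne\emptyset$, then
the equation
\begin{align}\label{omy}
S_N(\om_y)=4\ld_N\sqrt y
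\end{align}
has a solution $\om_y\in J_N$ with $\om_y\ge y^{4/5}$, and, for all $0<\eta<1$,
\begin{align}
\nu_N(\Sigma_y)&\le\exp\big(F_N(\om_y)+\om_y^{9/10}\big),\label{up1}\\
\nu_N\big(\Sigma_y\cap\{\|u_L\|_2^2>\eta\}\big)
&\le\exp\big(F_N(\om_y)+\om_y^{9/10}-\tfrac12\eta\om_y\big).\label{up2}
\end{align}
\end{proposition}

\begin{proof}
Write $m=m_N$ and $\ld=\ld_N$, and let $p\ge50d$. Then $4\ld\sqrt y\ge1\ge S_N(0)$,
so $\om=\om_y$ exists. Since $\Sigma_y\neq\emptyset$, Bernstein's inequality gives
$y\les N^dm^2$. By \eqref{S0}, $\om\les\ld^2y$, and so $\om\le m^3N^d$. Now
\eqref{S3} and \eqref{omy} give $y\les m^5(1+\om)$. Hence
$\om\ge y^{4/5}\ge m^{4p/5}$ for large $N$, and $\om\in J_N$.

Let $I=\{L<|n|\le N\}$. On the event in \eqref{up2} we have
\[
\|u_I\|_2^2\le m-\eta,\qquad\|u_N\|_4\ge y^{\frac14}-2\sqrt{\s_N},\qquad
\|u_L\|_4\les L^{\frac d4}\sqrt m .
\]
Thus $\|u_I\|_4\ge t+2\sqrt{\s_N}$, where $t=y^{1/4}-b$ and $b=CL^{d/4}\sqrt m$.
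For large $p$ we have $t\ge0$. Moreover, $t^2\ge\sqrt y-2by^{1/4}$ and
$D_I(\om)\ge D_N(\om)-CL^d\log(1+\om)$. Write $S=S_N(\om)$. By Lemma \ref{LEM:tail},
the logarithm of the left-hand side of \eqref{up2} is at most
\[
\frac{\om(m-\eta)}2-\frac{D_N(\om)}2+\Big(\ld y-\frac{S\sqrt y}2\Big)
+\Big(\ld+Sby^{\frac14}+CL^d\log(1+\om)\Big).
\]
By \eqref{omy}, the first bracket equals $-S^2/(16\ld)$. The second is
$O(m^{C_2}\om^{3/4})$, with $C_2$ depending only on $d$ and $\g$. Since
$\om\ge m^{4p/5}$, it is at most $\om^{9/10}$ for large $p$. This proves
\eqref{up2}. The same computation with $I=\{|n|\le N\}$ and $\eta=0$ proves
\eqref{up1}.
\end{proof}

\subsection{The cost of frequency truncation}

\begin{proposition}\label{PROP:def}
The constant $a$ in \eqref{a} is positive and finite, and
\[
s(r)-s_\infty=e^{-(2a+o(1))r}\qquad\text{as }r\to\infty .
\]
\end{proposition}

Positivity of $a$ expresses the analyticity of ground states, a well-known property
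of solitary waves \cite{BL}; we include a short proof. For the lower bound on
$s(r)-s_\infty$ we use the positivity of $q_r$ and a Fekete-type argument. No
uniqueness or non-degeneracy of ground states is needed.

\begin{proof}
{\bf Step 1:} $a(Q)>0$ for all $Q\in\QQ$.

Let $q=\ft Q$. Since $q\in L^{6/5}$, we have $q*q*q\in L^2$, and so $q\in L^1$ by
\eqref{EL}. For $n\in\N$, the function
$h(b)=\int e^{b\min(|\xi|,n)}q(\xi)d\xi$ is continuous in $b\ge0$. The weight is
submultiplicative, so using \eqref{EL} on $\{|\xi|>\ell\}$ gives
\[
h(b)\le e^{b\ell}h(0)+s_\infty\ell^{-d}h(b)^3 .
\]
Choose $\ell$ with $27s_\infty\ell^{-d}h(0)^2<1$, and let $b_0=\ell^{-1}\log2$.
Then $h(b)\ne3h(0)$ on $[0,b_0]$, and therefore $h(b_0)<3h(0)$. Letting
$n\to\infty$, we get $e^{b_0|\xi|}q\in L^1$. As $q$ is non-increasing,
$a(Q)\ge b_0$.

\medskip\noi
{\bf Step 2:} Upper bound on $s(r)-s_\infty$.

Let $Q\in\QQ$ and write $Q=f+g$, where $\ft f=\ind_{\{|\xi|\le r\}}\ft Q$. Put
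$\theta=E(g)/s_\infty$. By \eqref{EL}, $\int Q^3g\,dx=\theta$. H\"older's inequality
gives $\|f\|_4\ge\int Q^3f\,dx=1-\theta$, while $E(f)=(1-\theta)s_\infty$. Hence
$s(r)\le s_\infty/(1-\theta)$. Since $\theta=O(e^{-2br})$ for every $b<a(Q)$,
we obtain
\begin{align}\label{def1}
\liminf_{r\to\infty}\frac{-\log(s(r)-s_\infty)}{2r}\ge a .
\end{align}

\medskip\noi
{\bf Step 3:} Lower bound on $s(r)-s_\infty$.

Choose $r_k\to\infty$ along which the quotient in \eqref{def1} tends to its upper
limit $\overline a\in(0,\infty]$, and along which $q_{r_k}\to\ft Q$ for some
$Q\in\QQ$. It remains to show that $\overline a<\infty$ and $\overline a\le a(Q)$.
For $r=r_k$, define on all of $\R^d$
\[
\wt q_r=s_\infty(1+|\xi|^d)^{-1}\,q_r*q_r*q_r .
\]
This function is radial and non-increasing, because convolution preserves these
properties for non-negative functions. By \eqref{EL}, $\wt q_r\le q_r$ on
$\{|\xi|<r\}$.

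The dual form of the inequality $s_\infty\|f\|_4^2\le E(f)$, applied to $Q_r^3$,
reads
\[
\int_{\R^d}\frac{(q_r*q_r*q_r)^2}{1+|\xi|^d}d\xi
\le\frac{\|Q_r^3\|_{4/3}^2}{s_\infty}=\frac1{s_\infty}.
\]
By \eqref{EL}, the region $\{|\xi|<r\}$ contributes exactly $1/s(r)$ to the
integral. Looking at the region $\{r<|\xi|<r+1\}$, we deduce that
\begin{align}\label{def2}
s(r)-s_\infty\ges\wt q_r(r+1)^2 .
\end{align}

Fix $0<\dl<\frac12$ with $\ft Q(3\dl)>0$, so that $q_r(2\dl)\ges1$ for large $k$.
Let $x,y\ge0$, and let $\mathbf e$ be a unit vector. In the triple convolution at
$(x+y+2\dl)\mathbf e$, restrict two of the variables to the balls of radius $\dl$
around $(x+\dl)\mathbf e$ and $(y+\dl)\mathbf e$. The third then has length at most
$2\dl$. This gives, with $c\in(0,1)$ independent of $k$,
\[
\wt q_r(x+y+2\dl)\ge c(1+x+y)^{-d}q_r(x+2\dl)\,q_r(y+2\dl).
\]
Set $G(x)=c6^{-d}(1+x)^{-d}q_r(x+2\dl)$, and define $\wt G$ in the same way from
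$\wt q_r$. If $y\le x\le2y$, then $(1+x+y)^2\le6(1+x)(1+y)$, and hence
\[
\wt G(x+y)\ge G(x)G(y).
\]
Also, $G(x)\ge\wt G(x)$ when $x+2\dl<r$. Fix $x>0$. Induction on $j$, with the
splitting $j=\lceil j/2\rceil+\lfloor j/2\rfloor$, shows that
\[
\wt G(jx)\ge G(x)^j\qquad\text{whenever $j\ge2$ and $\lceil j/2\rceil x+2\dl<r$}.
\]
For large $k$ we may take $j=\lceil(r+1)/x\rceil$, and we obtain
$\wt q_r(r+1)\ge\wt G(jx)\ge G(x)^j$. Inserting this into \eqref{def2} and letting
$k\to\infty$ gives
\[
\overline a\le-\frac1x\log\Big(c6^{-d}(1+x)^{-d}\ft Q(x+2\dl)\Big).
\]
The choice $x=\dl$ shows that $\overline a<\infty$. Taking the lower limit as
$x\to\infty$ shows that $\overline a\le a(Q)$.
\end{proof}

\subsection{The critical point and the critical window}

Recall $r_N$ and $\om_N$ from \eqref{scales}, and set
\[
\Dl_N=\Dl_N(\ld_N),\qquad\Dl_N(\ld)=m_N-\frac1{2\CR\ld}-v_d(d\log r_N+1).
\]
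The function $\Dl_N(\ld)$ is increasing in $\ld$, and \eqref{crit} says that
$\Dl_N(\ld_N^c)\to0$.

\begin{lemma}\label{LEM:F}
Suppose that $K_N\les\log N$ and $\ld_Nm_N\sim1$. Let $f_N(\om)=2F_N(\om)/\om$.
Then, for each fixed $\kk>1$,
\begin{align}
f_N(\om_N/\kk)&=\Dl_N-v_d\log\kk+o(1),\label{F1}\\
\sup\big\{f_N(\om):\om\in J_N\setminus[\om_N/\kk,\kk\om_N]\big\}
&\le\Dl_N-v_d\log\kk+o(1),\label{F2}\\
\sup\big\{f_N(\om):\om\in J_N\big\}&\le\Dl_N+o(1).\label{F3}
\end{align}
\end{lemma}

\begin{proof}
Since $s_\infty^2=4/\CR$, we have $f_N=\Dl_N+U_N-V_N$, where
\[
U_N(\om)=v_d(d\log r_N+1)-\frac{D_N(\om)}\om,\qquad
V_N(\om)=\frac1{2\CR\ld_N}\Big(\frac{S_N(\om)^2}{s_\infty^2\om}-1\Big).
\]
The function $U_N$ is non-decreasing, since $D_N$ is concave and $D_N(0)=0$.
Note that
\[
\big|\log(1+\om\jb n^{-d})-\log(1+\om|\xi|^{-d})\big|
\le d\,\big|\log(\jb n/|\xi|)\big|,
\]
and that the integral of the right-hand side over the unit cube centered at $n$ is
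$O(\jb n^{-1})$. For $\om\sim\om_N$, we therefore have
\begin{align*}
D_N(\om)&=\int_{|\xi|\le N}\log\big(1+\om|\xi|^{-d}\big)d\xi+O(N^{d-1}\log N)\\
&=v_d\,\om\int_0^{N^d/\om}\log\Big(1+\frac1z\Big)dz+o(\om)
=v_d\,\om\Big(\log\frac{N^d}\om+1+o(1)\Big).
\end{align*}
Consequently,
\begin{align}\label{U}
U_N(\kk^{\pm1}\om_N)=\pm v_d\log\kk+o(1).
\end{align}

We turn to $V_N$, noting that $\ld_N^{-1}\sim\log N=e^{2ar_N}$. On $J_N$ we have
$\om^{1/d}\ge m_N^{40}$, so \eqref{S1} gives $V_N\ge-o(1)$ uniformly on $J_N$.
By \eqref{S2} and Proposition \ref{PROP:def},
\[
V_N(\om_N/\kk)\le C\log N\,\Big((\log N)^{-\kk^{1/d}+o(1)}+N^{-\frac12}\Big)=o(1).
\]
With \eqref{U}, this proves \eqref{F1}. The monotonicity of $U_N$ gives the bound
\eqref{F2} for $\om\le\om_N/\kk$. For $\om\ge\kk\om_N$, we use \eqref{S1}, the
monotonicity of $s$, and Proposition \ref{PROP:def} to get
\[
V_N(\om)\ges\log N\,\Big((\log N)^{-\kk^{-1/d}-o(1)}-CN^{-\frac12}\Big)
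\ge(\log N)^c
\]
for some $c=c(\kk)>0$. As $U_N\le v_d(d\log r_N+1)$, this completes the proof of
\eqref{F2}. Finally, $f_N\le\Dl_N+v_d\log\kk+o(1)$ on $[\om_N/\kk,\kk\om_N]$ by
\eqref{U}. Since $\kk>1$ is arbitrary, \eqref{F3} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Fix $\g>0$ and take $p$ from Proposition \ref{PROP:upper}. Sums over $y$ run over
those $y\in\{m_N^p,\,m_N^p+1,\dots\}$ with $\Sigma_y\ne\emptyset$. Since
$\om_y\ge y^{4/5}$, for each $c>0$ we have
\begin{align}\label{sum}
\sum_y\exp\big(2\om_y^{9/10}-c\,\om_y\big)\longrightarrow0 .
\end{align}
If $2\CR\ld_Nm_N\to1$, then \eqref{H} allows us to apply Proposition \ref{PROP:low}.
Thus
\begin{align}\label{gas}
\ind_{\{R_N\le m_N^p\}}\nu_N\longrightarrow\ind_A\,\mu
\quad\text{in total variation}.
\end{align}
In particular, \eqref{gas} holds whenever $\Dl_N$ is bounded.

\medskip\noi
{\bf Step 1:} The critical point.

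Let $\eps>0$. If $\ld_N$ is chosen so that $\Dl_N=-\eps$, then \eqref{up1},
\eqref{F3}, and \eqref{sum} give $\nu_N(R_N>m_N^p)\to0$. So $Z_N\to\mu(A)$ by
\eqref{gas}. If instead $\Dl_N=\eps$, then Proposition \ref{PROP:lower} and
\eqref{F1}, with $v_d\log\kk<\eps$, give $Z_N\to\infty$.

The function $Z_N(\ld)$ is finite and convex, and $Z_N(0)\to\mu(A)>0$. Hence, for
large $N$, the equation $Z_N(\ld)=2Z_N(0)$ has exactly one positive solution
$\ld_N^c$, and $|\Dl_N(\ld_N^c)|<\eps$. This proves (i). By convexity, $Z_N(\ld)$ is
increasing for $\ld\ge\ld_N^c$.

\medskip\noi
{\bf Step 2:} The partition function.

Let $\tau_N=T_N(\ld_N-\ld_N^c)\to\tau$, and suppose first that $\tau\in\R$. Then
$|\ld_N^{-1}-(\ld_N^c)^{-1}|\les m_N^2/T_N\to0$, and so $\Dl_N\to0$. Fix $\kk>1$.
By \eqref{up1}, \eqref{F2}, and \eqref{sum}, the sets $\Sigma_y$ with
$\om_y\notin[\om_N/\kk,\kk\om_N]$ have total $\nu_N$-measure $o(1)$. For the other
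values of $y$, Lemma \ref{LEM:S} and \eqref{omy} give
\[
y=\frac{S_N(\om_y)^2}{16\ld_N^2}=(1+o(1))\frac{\om_y}{4\CR\ld_N^2}
=(1+o(1))\frac{\om_y}{\om_N}\,T_N .
\]
Let $0<\eps<1$ and $B=\{|R_N-T_N|\le\eps T_N\}$. Taking $\kk$ close to $1$ and using
\eqref{gas}, we obtain
\begin{align}\label{two}
Z_N=\mu(A)+\E_\mu\big[\ind_{A_N\cap B}\,e^{\ld_NR_N}\big]+o(1).
\end{align}
For the sequence $\ld_N^c$ itself, \eqref{two} shows that
$\E_\mu[\ind_{A_N\cap B}\,e^{\ld_N^cR_N}]\to\mu(A)$. On $B$ we have
$|(\ld_N-\ld_N^c)R_N-\tau_N|\le\eps|\tau_N|$. Since $\eps$ is arbitrary, \eqref{two}
now gives $Z_N\to(1+e^\tau)\mu(A)$.

If $\tau=\infty$, then $Z_N\ge Z_N(\ld_N^c+\tau'/T_N)$ for each $\tau'>0$ and large
$N$. Therefore $Z_N\to\infty$. If $\tau=-\infty$, convexity gives
\[
Z_N\le\max\big(Z_N(0),\,Z_N(\ld_N^c+\tau'/T_N)\big)
\]
for each $\tau'\in\R$ and large $N$, so $\limsup Z_N\le\mu(A)$. In this case
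$\ld_N\to0$, and $\ind_{A_N}e^{\ld_NR_N}\to\ind_A$ in probability. By the lemmas of
Fatou and Scheff\'e, the convergence holds in $L^1(\mu)$. Hence $Z_N\to\mu(A)$ and
$\rho_N\to\mu_K$ in total variation.

\medskip\noi
{\bf Step 3:} The weak limit.

It remains to treat $\tau>-\infty$. Then $\liminf2\CR\ld_Nm_N\ge1$, so Propositions
\ref{PROP:lower} and \ref{PROP:upper} apply. We divide \eqref{up2} by the lower
bound on $Z_N$ from Proposition \ref{PROP:lower}, taken at the same point $\om_y$.
The term $F_N(\om_y)$ cancels, and \eqref{sum} gives
\[
\rho_N\big(R_N>m_N^p,\ \|u_L\|_2^2>\eta\big)\longrightarrow0
\qquad\text{for each }0<\eta<1 .
\]
On $A_N$ we have $\|u_N-u_L\|_{H^{-\g}}^2\le L^{-2\g}m_N\le m_N^{-1}$. The tail
$u-u_N$ has the same law under $\rho_N$ as under $\mu$, so it tends to $0$ in
$H^{-\g}$ in probability. Therefore
\begin{align}\label{zero}
\rho_N\big(R_N>m_N^p,\ \|u\|_{H^{-\g}}^2>2\eta\big)\longrightarrow0 .
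\end{align}

If $\tau\in\R$, then \eqref{gas} and Step 2 show that
$\ind_{\{R_N\le m_N^p\}}\rho_N\to(1+e^\tau)^{-1}\mu_K$ in total variation.
By \eqref{zero}, the remaining mass concentrates at $0$. This proves \eqref{mix}.

If $\tau=\infty$, then by \eqref{zero} it suffices to show that
$\rho_N(R_N\le m_N^p)\to0$. Along a subsequence on which $2\CR\ld_Nm_N\to1$, this
follows from \eqref{gas} and $Z_N\to\infty$. Along a subsequence on which
$\liminf2\CR\ld_Nm_N>1$, it follows from \eqref{div} and the trivial bound
$\nu_N(R_N\le m_N^p)\le e^{C(\log N)^p}$. This completes the proof of (ii).

\medskip\noi
{\bf Step 4:} The convergence criterion.

Sufficiency in (iii) was shown in Step 2. If $\tau_N\not\to-\infty$, then the above
argument gives a subsequence of $\{\rho_N\}$ whose weak limit has an atom at $0$.
Since $\rho_N(\{0\})=0$ for every $N$, the sequence cannot converge in total
variation.
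\end{proof}

\end{document}
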